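# Short proofs of the composition, doubling and transfer theorems for minimal products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter proof of the exact composition principle, the main theorem of Y. Zhang's *Minimal products via weighted spheres*. A separation-of-variables lemma replaces the orthogonal splitting of the mean curvature. We also give direct proofs of the paper's two other headline theorems. The doubling theorem follows from one contraction mapping, without the Kapouleas–McGrath theory. Gaussian transfer follows from the implicit function theorem at one nondegenerate critical point of a penalized volume.

## 1. Statements, previous work, and what is new

All vector spaces are Euclidean, $S(E)$ is the unit sphere of $E$, and mean curvature is a trace. Notation is local to each theorem and its proof.

For $1\le i\le m$, let $\mu_i:E_i\times C_i\to Z_i$ be bilinear with $|\mu_i(v,c)|=|v||c|$. Let
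$$f_i:M_i^{k_i}\to S(E_i),\qquad \Psi=(c_i)_i:P^r\to S\big(\textstyle\bigoplus C_i\big)$$
be immersions, where $k_i,r\ge0$ and every $c_i$ is nowhere zero. Put $W(z)=\prod|z_i|^{k_i}$ and
$$F:P\times\prod M_i\to S\big(\textstyle\bigoplus Z_i\big),\qquad F(p,x)=\big(\mu_i(f_i(x_i),c_i(p))\big)_i .$$

**Theorem A (composition principle).** *Suppose that*
$$\langle\mu_i(df_i(X),c_i),\mu_i(f_i,dc_i(U))\rangle=0\qquad(X\in TM_i,\ U\in TP,\ 1\le i\le m).\tag{1}$$
*Then $F$ is an immersion, with*
$$g_F=g_\Psi\oplus\bigoplus|c_i|^2g_{f_i},\qquad d\mathrm{Vol}_F=W(\Psi)\,d\mathrm{Vol}_\Psi\prod d\mathrm{Vol}_{f_i}.\tag{2}$$
*It is minimal if and only if every $f_i$ is minimal and $\Psi$ is $W$-minimal, that is, $\mathbf H_\Psi=(\nabla\log W)^\perp$ in the sphere.*

The other two theorems supply closed $W$-minimal profiles $\Psi$.

**Theorem B (doubling).** *Let $k_1,k_2$ be positive integers and let $W=|z_1|^{k_1}|z_2|^{k_2}$ on $\mathbb S^3\subset\mathbb C^2$. A fixed compact subset of $\{z_1z_2\neq0\}$ contains closed embedded $W$-minimal surfaces with genera tending to infinity and uniformly bounded weighted areas.*

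A *Gaussian seed* is a closed embedded critical point $\Sigma\subset\mathbb R^N$ of $\int e^{-|y|^2}d\mathrm{Vol}$ whose normal Jacobi fields are exactly the fields $(Ay)^\perp$, $A\in\mathfrak{so}(N)$. We write $\operatorname{cat}$ for the unreduced Lusternik–Schnirelmann category, summed over components.

**Theorem C (Gaussian transfer).** *On the open positive orthant $B$ of $\mathbb S^N$, let $W_j=\prod_i x_i^{\delta_i^{(j)}}$, where $D_j=\sum_i\delta_i^{(j)}\to\infty$ and $\delta_i^{(j)}/D_j\to\lambda_i>0$. Let $\Sigma^q\subset\mathbb R^N$, $1\le q<N$, be a Gaussian seed with stabilizer $H\le O(N)$. For all large $j$, $B$ contains at least $\operatorname{cat}(O(N)/H)$ distinct closed embedded $W_j$-minimal submanifolds diffeomorphic to $\Sigma$.*

All three statements are due to Zhang [Z], and I know of no other proofs in this generality. The contribution here is the proofs.

**Theorem A.** Constant profiles give the classical minimal product [X, CH]. Li and Zhang [LZ] treated curves in $\mathbb S^3$. Both [LZ] and [Z] prove "only if" by showing that the input and profile contributions to $\mathbf H_F$ are orthogonal. In [Z] this is done by taking a divergence of (1) on $M_i$ and then a weighted divergence on $P$.

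We keep the standard Laplacian computation, as in [Z], but do not need this orthogonality. Lemma 1 separates the two contributions at a single point of $P$. It involves neither the profile, the weight nor (1). Hypothesis (1) is used only to compute the metric, so the proof also gives a version for harmonic maps without it.

**Theorem B.** The proof in [Z] checks the hypotheses of Theorems 9.39–9.40 in the 141-page paper [KM], which generalizes [KY]. That method uses families of approximate solutions, solves modulo an approximate cokernel, and then solves balancing equations. Section 3 replaces all of this by one surface and one invertible operator.

The approximate surface is the Green's function ansatz of linearized doubling [KM]. The simplification is to accept an inverse that grows logarithmically in the neck size. I borrow that device from work on Liouville equations [DKM].

**Theorem C.** Persistence of critical manifolds is classical [C]. The proof in [Z] solves a projected equation, then analyses how rotations act on normal graphs, both to remove the projection and to distinguish the solutions. We penalize by a rotation-equivariant function of the submanifold, which makes both points immediate. Penalizing volume by finitely many integrals is an idea of White [W].

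No result of [Z], [LZ] or [KM] is used. Section 2 needs only calculus. Sections 3 and 4 use standard elliptic theory [GT] and the contraction and implicit function theorems. Section 4 also uses the Lusternik–Schnirelmann theorem: a smooth function on a closed manifold $\mathcal O$ has at least $\operatorname{cat}\mathcal O$ critical points.

## 2. Proof of Theorem A

An immersion $f$ of a $k$-manifold into a unit sphere satisfies $\Delta f=\mathbf H_f-kf$. Polarizing $|\mu(v,c)|=|v||c|$ gives
$$\langle\mu(v,c),\mu(w,c)\rangle=|c|^2\langle v,w\rangle,\qquad \langle\mu(v,b),\mu(v,c)\rangle=|v|^2\langle b,c\rangle.\tag{3}$$
The following lemma adapts the computation behind Takahashi's theorem [T].

**Lemma 1.** *Let $f:M^k\to S(E)$ be an immersion, and let $b$ and $c\ne0$ be constant vectors. If $\mu(f,b)+\mu(\mathbf H_f,c)=0$ on $M$, then $\mathbf H_f=0$ and $b=0$.*

*Proof.* Pairing the equation with $\mu(f,c)$ gives $\langle b,c\rangle=0$. Differentiate the equation along an orthonormal frame $e_a$, pair with $\mu(df(e_a),c)$, and sum. Since $\mathbf H_f$ is normal,
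$$0=k\langle b,c\rangle+|c|^2\sum_a\langle d\mathbf H_f(e_a),df(e_a)\rangle=-|c|^2|\mathbf H_f|^2 .$$
So $\mathbf H_f=0$, and then $|b|=|\mu(f,b)|=0$. ∎

*Proof of Theorem A.* By (3), the diagonal blocks of $g_F$ are $g_\Psi$ and $|c_i|^2g_{f_i}$. The other blocks vanish by (1) and the orthogonality of the $Z_i$. This proves (2), so $F$ is an immersion.

Let $K=\sum k_i$, and let $Y=(k_ic_i/|c_i|^2)_i$ be the Euclidean gradient of $\log W$ along $\Psi$. Split it into radial, tangential and spherical normal parts, $Y=K\Psi+Y^\top+Y^\perp$. The Laplacian of (2) is
$$\Delta=\Delta_\Psi+\nabla_{\nabla\log W(\Psi)}+\sum|c_i|^{-2}\Delta_{f_i},$$
and its first two terms send $\Psi$ to $\mathbf H_\Psi-r\Psi+Y^\top$. By bilinearity,
$$(\mathbf H_F)_i=\Delta F_i+(r+K)F_i=\mu_i\big(f_i,(\mathbf H_\Psi-Y^\perp)_i\big)+\mu_i\big(\mathbf H_{f_i},c_i/|c_i|^2\big).\tag{4}$$
This proves "if". For "only if", fix $p\in P$ and apply Lemma 1 to (4) for each $i$. ∎

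**Remark.** Drop (1) and give $P\times\prod M_i$ the warped metric in (2). The energy density $|dF|^2$ involves only the diagonal blocks, so it still equals $r+K$. Thus (4) computes the tension field of $F$. By Lemma 1, *$F$ is harmonic if and only if every $f_i$ is minimal and $\Psi$ is $W$-minimal*, with no orthogonality assumption.

## 3. Proof of Theorem B

**Proposition 2.** *Let $h_z$, $|z|<z_0$, be a smooth family of translation-invariant metrics on a torus $\mathbb T=\mathbb R^2/\Lambda$. Suppose their areas satisfy $A'(0)=0$ and $A''(0)<0$. For every large integer $n$, the metric $g=dz^2+h_z$ has a closed embedded minimal surface of genus $n^2+1$. As $n\to\infty$, these surfaces approach $\{z=0\}$ uniformly and their areas tend to $2A(0)$.*

This implies Theorem B. Indeed, weighted area is area for the metric
$$W\,(ds^2+\cos^2\!s\,d\theta^2+\sin^2\!s\,d\varphi^2),\qquad 0<s<\pi/2 .$$
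The level tori have area $4\pi^2\cos^{k_1+1}\!s\,\sin^{k_2+1}\!s$, which has a nondegenerate interior maximum. Take $z$ to be signed distance from the maximal torus.

### 3.1. The approximate surface

The $n^2$-fold covering $(x,z)\mapsto(nx,nz)$ pulls $g_n=dz^2+h_{z/n}$ back to $n^2g$. We construct a $g_n$-minimal surface with one neck and then lift it. Constants below are independent of $n$.

The torus $\{z=0\}$ is $g_n$-minimal. By translation invariance and the second variation formula, its Jacobi operator is $\Delta+\lambda$, where
$$\lambda=-\frac{A''(0)}{n^2A(0)}>0 .$$
The half-turn $(x,z)\mapsto(-x,z)$ is an isometry. We call functions invariant under it *even*.

Use Euclidean coordinates for $h_0$. After a fixed dilation of $g$, the disc of radius $2$ about $0$ embeds in $\mathbb T$. Let $(r,\theta)$ be polar coordinates on the unit disc, and extend $r$ smoothly and evenly with $r>1$ outside it. Write $u=O_*(\phi)$ if $r^k|\nabla^ku|\le C_k\phi$ for every $k\geq0$.

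Let $G_0$ be the mean-zero solution of $\Delta G_0=2\pi\delta_0-2\pi/A(0)$. Then
$$G=\frac{2\pi}{\lambda A(0)}+G_0-\lambda(\Delta+\lambda)^{-1}G_0$$
is even and solves $(\Delta+\lambda)G=2\pi\delta_0$. The function $G_0-\log r$ is smooth. The last term of $G$ is bounded in $W^{2,4}\subset C^1$, because $G_0$ has mean zero and $\lambda\to0$. Hence
$$G=\log r+\gamma+R,\qquad \gamma=\frac{2\pi}{\lambda A(0)}+O(1)\to\infty,\qquad R=O(r),$$
where $\gamma$ is a constant. Since $(\Delta+\lambda)R=O_*(1+|\log r|)$, interior estimates at scale $r$ give $R=O_*(r)$.

Set $\tau=2e^{-\gamma}$ and $\rho=\tau^{2/3}$. **Every positive power of $\tau$ decays faster than every power of $1/\gamma$.** For $r\ge2\tau$,
$$G=\log(2r/\tau)+O_*(r),\qquad \operatorname{arccosh}(r/\tau)=\log(2r/\tau)+O_*(\tau^2/r^2).\tag{5}$$
Take a cutoff $\chi=\chi(r/\rho)$ equal to $1$ for $r\le\rho$ and $0$ for $r\ge2\rho$. Define
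$$\psi=\tau\big[\chi\operatorname{arccosh}(r/\tau)+(1-\chi)G\big],\qquad S=\{r\ge\tau,\ z=\pm\psi\}.$$
This is a smooth closed embedded surface, invariant under the half-turn. It has two kinds of pieces.

* The *neck* $\{r\le\rho\}$ is the catenoid $r=\tau\cosh t$, $z=\tau t$, $|t|\le T$. Here $\tau\cosh T=\rho$, so $T=\gamma/3+O(1)$.
* On the two *sheets* $\{r\ge\rho\}$, (5) gives $\psi=O_*(\gamma\tau)$ and $\psi-\tau G=O_*(\tau^{5/3})$.

### 3.2. The equation

Let $\|\cdot\|_k$ be the $C^{k,1/2}$ norm on $S$ for the metric $r^{-2}g_n|_S$. For the normal graph of a function $u$ over $S$, write $r^2$ times its mean curvature as
$$E+Lu+Q(u).$$
Here $E$ is the value at $u=0$, $L$ is $r^2$ times the Jacobi operator of $S$, and $Q(0)=0$.

Magnify a neighbourhood of $p\in S$ by $1/r(p)$. Both the local piece of $S$ and the ambient metric then have uniformly bounded geometry, and $u$ becomes $u/r(p)$. Since $r\ge\tau$, Taylor's formula gives
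$$\|Q(u)-Q(v)\|_0\le C\tau^{-1}(\|u\|_2+\|v\|_2)\|u-v\|_2\tag{6}$$
whenever $\|u\|_2,\|v\|_2\le c\tau$, for a small fixed $c>0$.

On the neck, the magnified surface is a Euclidean catenoid, and the magnified metric is within $O(\rho)$ of the Euclidean metric in every $C^k$. So there $E=O(\rho^2)$, with all scaled derivatives.

On a sheet, the magnified surface is a graph of size $O(\gamma\tau/r)$ over the minimal surface $\{z=0\}$. So there
$$E=r^2(\Delta+\lambda)(\psi-\tau G)+O_*(\gamma^2\tau^2/r).$$
Together these give
$$\|E\|_0\le C\gamma^2\tau^{4/3}.\tag{7}$$

The same two comparisons show that, up to a pointwise error $O(\gamma\tau^{1/3})\|u\|_2$,
$$Lu=\begin{cases}u_{tt}+u_{\theta\theta}+2\operatorname{sech}^2\!t\;u&\text{on the neck},\\ r^2(\Delta+\lambda)u&\text{on the sheets}.\end{cases}\tag{8}$$

### 3.3. The linear estimate

**Lemma 3.** *For large $n$, every even $u$ satisfies $\|u\|_2\le\gamma^4\|Lu\|_0$.*

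*Proof.* Suppose this fails along a sequence $n\to\infty$. By the uniform Schauder estimate $\|u\|_2\le C(\sup|u|+\|Lu\|_0)$, we may normalize so that
$$\sup|u|=1,\qquad\|u\|_2\le C,\qquad\|Lu\|_0\le C\gamma^{-4}.$$
Both expressions on the right of (8) are then $O(\gamma^{-4})$. On $S\cap\{r\le1\}$, let $v$ be the mean of $u$ in $\theta$.

*Step 1: $v\to0$ uniformly.* Green's formula on either sheet gives
$$\int_{r=\rho}(u\,r\partial_rG-G\,r\partial_ru)\,d\theta=\int_{r\ge\rho}G\,(\Delta+\lambda)u=O(\gamma^{-2}),$$
because $G$ and $\int_{r\ge\rho}r^{-2}$ are both $O(\gamma)$. At $t=\pm T$ we have
$$r\partial_rG=1+O(\rho),\qquad G=T+O(\rho),\qquad r\partial_r=(\pm1+O(\rho))\partial_t .$$
Therefore
$$v-tv'=O(\gamma^{-2})\quad\text{at }t=\pm T.\tag{9}$$

On the neck, $v''+2\operatorname{sech}^2\!t\;v=e$ with $e=O(\gamma^{-4})$. The homogeneous solutions are $\phi_1=\tanh t$ and $\phi_2=1-t\tanh t$. Hence $v=a\phi_1+b\phi_2+w$, where $a=v'(0)$ and $b=v(0)$ are bounded and
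$$w(t)=\int_0^t\big(\phi_1(t)\phi_2(s)-\phi_2(t)\phi_1(s)\big)e(s)\,ds .$$
The kernel vanishes at $s=t$, and its $t$-derivative is bounded for $|s|\le|t|$. So $w'=O(\gamma^{-3})$ and $w=O(\gamma^{-2})$.

Now (9) reads $b\pm a=O(\gamma^{-2})$, so $a,b=O(\gamma^{-2})$. Thus $v=O(\gamma^{-1})$ and $v'=O(\gamma^{-2})$ on the neck.

For $\rho\le r\le1$, (8) gives $(r\partial_r)^2v=O(\lambda r^2+\gamma^{-4})$. Integrating twice in $\log r$ from $r=\rho$ gives $v=O(\gamma^{-1}+\lambda)$. This completes Step 1.

*Step 2: passing to a limit.* Choose $p_n$ with $|u(p_n)|=1$. After taking a subsequence, one of two cases holds.

Suppose $r(p_n)$ is bounded below. On the sheet containing $p_n$, $u$ converges to a nonzero bounded harmonic function on $\mathbb T\setminus\{0\}$. The singularity is removable, so the limit is a nonzero constant. This contradicts Step 1.

Suppose $r(p_n)\to0$. Use the coordinates $t=\pm\operatorname{arccosh}(r/\tau)$ and $\theta$, with $t$ recentred at $p_n$. By (8), $u$ converges to a nonzero bounded solution of
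$$U_{tt}+U_{\theta\theta}+V(t)U=0\quad\text{on }\mathbb R\times\mathbb S^1,$$
where $V$ is zero or a translate of $2\operatorname{sech}^2t$. By evenness, $U$ is $\pi$-periodic in $\theta$, and by Step 1 its $\theta$-mean is zero. Hence $\int U_\theta^2\,d\theta\ge4\int U^2d\theta$, and
$$\frac12\frac{d^2}{dt^2}\int U^2d\theta=\int(U_t^2+U_\theta^2-VU^2)\,d\theta\ge2\int U^2d\theta .$$
A bounded convex function on $\mathbb R$ is constant, so this inequality forces $U=0$, a contradiction. ∎

### 3.4. Conclusion

The operator $L$ is elliptic and self-adjoint for $r^{-2}g_n|_S$, and it commutes with the half-turn. By Lemma 3 it is invertible on even functions, with inverse of norm at most $\gamma^4$.

Consider $u\mapsto-L^{-1}(E+Q(u))$ on the even functions with $\|u\|_2\le\tau^{5/4}$. By (6) and (7), for large $n$ its values have norm at most
$$C\gamma^4(\gamma^2\tau^{4/3}+\tau^{3/2})\le\tau^{5/4},$$
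and its Lipschitz constant is at most $C\gamma^4\tau^{1/4}<1$. So it has a fixed point $u$. The graph of $u$ is minimal, and it is smooth by elliptic regularity.

Magnified by $1/\tau$ about any sequence of its points, $S$ subconverges smoothly to a catenoid or a single plane. Indeed, the separation $2\psi/\tau$ tends to infinity with $r/\tau$. Thus $S$ has a tubular neighbourhood of radius $c\tau$, and the graph of $u$ is embedded. It lies in $\{|z|\le C\gamma\tau\}$. Its area is $(1+o(1))\operatorname{Area}(S)$, which tends to $2A(0)$.

Its preimage under the covering consists of two tori joined by $n^2$ necks, so it has genus $n^2+1$. The $g$-area of the preimage equals the $g_n$-area of the graph. This proves Proposition 2 and Theorem B. ∎

## 4. Proof of Theorem C

**Rescaling.** This step is as in [Z]. The functions $D_j^{-1}\log W_j$ converge smoothly on compact subsets of $B$. The points $p_j=((\delta_i^{(j)}/D_j)^{1/2})_i$ converge in $B$. At $p_j$, the function $D_j^{-1}\log W_j$ has gradient zero and Hessian $-2g_B$.

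Identify $T_{p_j}B$ isometrically with $\mathbb R^N$ and put $\Phi_j(y)=\exp_{p_j}(y/\sqrt{D_j})$. By Taylor's formula,
$$g_j:=D_j\,\Phi_j^*\Big[\big(W_j/W_j(p_j)\big)^{2/q}g_B\Big]\longrightarrow g_\infty:=e^{-2|y|^2/q}|dy|^2$$
smoothly on compact sets. It suffices to find the required number of $g_j$-minimal submanifolds in a fixed ball about $0$ containing $\Sigma$.

**An equivariant label.** For a closed $q$-submanifold $S\subset\mathbb R^N$, let
$$m_d(S)=\Big(\int_Sy^{\otimes l}\,d\mathrm{Vol}\Big)_{0\le l\le d}$$
be its Euclidean moments. The map $m_d$ is equivariant for an orthogonal representation of $O(N)$.

The stabilizers of $m_d(\Sigma)$ decrease with $d$. By the Weierstrass approximation theorem, their intersection is $H$. A decreasing chain of closed subgroups of $O(N)$ is eventually constant, as one sees from dimensions and numbers of components. So we may fix $d$ such that $\xi_0=m_d(\Sigma)$ has stabilizer $H$. Its orbit $\mathcal O$ is diffeomorphic to $O(N)/H$.

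For $S$ that is $C^1$-close to a rotation of $\Sigma$, let $\beta(S)$ be the point of $\mathcal O$ nearest to $m_d(S)$. Then $\beta$ is smooth and equivariant, and it depends only on the unparametrized submanifold. For a metric $g$ and $\xi\in\mathcal O$, set
$$\mathcal E_{g,\xi}(S)=\mathrm{Vol}_g(S)+\tfrac12|\beta(S)-\xi|^2 .$$

**The seed is a nondegenerate critical point of $\mathcal E_{g_\infty,\xi_0}$.** It is critical because $\beta(\Sigma)=\xi_0$. The Hessian there is $I(u,v)+\langle d\beta(u),d\beta(v)\rangle$, where $I$ is the second variation of Gaussian volume.

Let $u$ be in the kernel of this Hessian. Test with $v=(Ay)^\perp$, for which $I(u,v)=0$ and $d\beta(v)=A\xi_0$. The vectors $A\xi_0$ fill $T_{\xi_0}\mathcal O$, which contains $d\beta(u)$. So $d\beta(u)=0$.

It follows that $u$ is a Jacobi field, so $u=(Ay)^\perp$ for some $A$ with $A\xi_0=0$. Then $e^{tA}\in H$, so $Ay$ is tangent to $\Sigma$ and $u=0$.

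The linearized Euler–Lagrange operator $C^{2,\alpha}\to C^{0,\alpha}$ is the Jacobi operator plus a finite-rank operator. It has index zero and is therefore invertible. By the implicit function theorem, for $g$ near $g_\infty$ in $C^5$, the functional $\mathcal E_{g,\xi_0}$ has a unique critical point $S(g)$ among small normal graphs over $\Sigma$. Moreover, $S(g)\to\Sigma$ in $C^{2,\alpha}$ as $g\to g_\infty$. The graph directions are transverse to $S(g)$, so $S(g)$ is critical for all variations.

**Counting.** We have $a^*g_j\to g_\infty$ uniformly in $a\in O(N)$. For large $j$ and $\xi=a\xi_0$, put
$$S_\xi=a\,S(a^*g_j).$$
By equivariance, this is the unique critical point of $\mathcal E_{g_j,\xi}$ among small normal graphs over $a\Sigma$. So it depends only on $\xi$. The implicit function theorem gives smooth dependence on $a$. Hence $b(\xi)=\mathcal E_{g_j,\xi}(S_\xi)$ is a smooth function on $\mathcal O$.

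Since $S_\xi$ is critical, only the explicit dependence on $\xi$ contributes to the derivative:
$$db_\xi(\eta)=\langle\xi-\beta(S_\xi),\eta\rangle .$$
At a critical point of $b$, the chord from $\xi$ to $\beta(S_\xi)\in\mathcal O$ is therefore normal to $\mathcal O$. Its length tends to zero uniformly as $j\to\infty$. A sufficiently short normal chord of a compact submanifold is zero, so
$$\beta(S_\xi)=\xi .$$

The penalty then has zero first variation, so $S_\xi$ is $g_j$-minimal, and hence smooth. The same equation recovers $\xi$ from $S_\xi$, so distinct critical points give distinct submanifolds. The function $b$ has at least $\operatorname{cat}(O(N)/H)$ critical points, and the corresponding submanifolds $\Phi_j(S_\xi)$ prove Theorem C. ∎
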